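# Affine stratifications of monoid fibers from Dickson's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that every fiber of a morphism from an affine semigroup to a commutative monoid has an affine stratification, and that the semigroups involved can be cut out by associated lattices. His proof uses mesoprimary decomposition, toric filtrations and polyhedral geometry. We prove the whole theorem in three short lemmas, assuming only Dickson's lemma. A fiber is a finitely generated module over its stabilizer. Lexicographic order splits this module into translates of free semigroups. A maximality argument shows that associated lattices cut out the stabilizer.

## 1. The theorem and previous proofs

An *affine semigroup* is a finitely generated submonoid $A\subseteq\mathbb Z^d$. It is *normal* if it is the intersection of a rational cone with a lattice. It is *free* if it is generated by linearly independent vectors. A free semigroup is normal, being the intersection of the cone and the lattice that it spans.

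A *finitely generated $A$-module* is a set $E+A$ with $E\subseteq \mathbb Z^d$ finite. An *affine stratification* of a subset of $\mathbb Z^d$ is a finite partition into finitely generated modules over affine semigroups [9, Definition 2.1].

The main theorem of [9] is the following. Associated lattices are defined in §2.3.

> **Miller's theorem** [9, Theorem 3.3]. Let $\varphi:A\to Q$ be a surjection of commutative monoids, with $A$ an affine semigroup. Then every fiber of $\varphi$ has an affine stratification. Moreover, the stratification can be chosen so that each of its affine semigroups is $L\cap A$ for some intersection $L$ of associated lattices of the congruence defining $\varphi$.

The abstract of [9] gives a second form, obtained through [9, Theorem 2.6]: every fiber is a finite disjoint union of translates of normal affine semigroups. The following statement contains both forms. For $x\in Q$ and $a\in A$, we abbreviate $x+\varphi(a)$ to $x+a$.

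**Theorem.** *Let $\varphi:A\to Q$ be as above, let $q\in Q$, and put*
$$W=\varphi^{-1}(q),\qquad S=\{a\in A: q+a=q\}.$$

1. *The stabilizer $S$ is an affine semigroup, and $W=E+S$ for a finite set $E$.*
2. *$W$ is a finite disjoint union of translates of free affine semigroups.*
3. *$S=L\cap A$, where $L$ is the intersection of the associated lattices that contain $S$. The empty intersection is $\mathbb ZA$.*

Parts 1 and 3 give Miller's theorem, with a single stratum. Part 2 gives the second form, with "free" in place of "normal". We do not assume that $A$ is normal or pointed. For a morphism that is not surjective, replace $Q$ by the image.

### Previous proofs

Miller's proof uses the existence of mesoprimary decompositions and the structure of mesoprimary quotients, both due to Kahle and Miller [6]. It also uses toric filtrations of graded modules and polyhedral subdivisions.

The shortest route I know from the literature to the stratification itself is older. It goes through *semilinear sets*, that is, finite unions of translates of affine semigroups, and has two steps.

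- Congruences on $\mathbb N^n$, and hence their classes, are semilinear. This is due to Eilenberg and Schützenberger [3], and Hirshfeld [4] gave an elementary proof.
- Every semilinear set is a finite disjoint union of translates of free semigroups. This is due to Ito [5] and to Eilenberg and Schützenberger [3]. See Chistikov and Haase [1] for a geometric proof.

The second step is a substantial theorem. This route also says nothing about associated lattices, and I know no proof of that clause other than Miller's.

### What is new

The contribution is a complete proof that needs neither mesoprimary decomposition nor the disjointness theorem for semilinear sets. It uses no rings and no convex geometry. Both savings come from working with the stabilizer.

- A fiber is a union of translates of *one* semigroup $S$. Their overlaps are therefore stable under adding elements of $S$, so choosing lexicographically least representations removes them all at once (Lemma 2).
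- The clause on associated lattices reduces to separating one element of $A$ from $S$, which takes one maximal choice (Lemma 3). I have not found the resulting identity, part 3, in the literature.

Parts 1 and 2 are not new as statements, and the individual devices are classical. Lemma 1 is the argument of [3] for subtractive submonoids and congruence classes. Lemma 2 combines lexicographically least representations, as used by Nathanson and Ruzsa [10], with the elementary Stanley decomposition of the complement of a monomial ideal (cf. [11]). Lemma 3 adapts the familiar proof that a maximal annihilator is prime. The existence of the witness it constructs could also be deduced from [6]; see [7, Corollary 2.7]. All three lemmas are proved here in full.

## 2. Proof of the theorem

Order $\mathbb N^n$ coordinatewise. We assume one result.

**Dickson's lemma** [2]. *Every subset of $\mathbb N^n$ has finitely many minimal elements, and each of its elements lies above one of them.*

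Fix a monoid surjection $\pi:\mathbb N^n\to A$. Dickson's lemma has the following consequence.

> $(*)$ Every subset $X$ of a finitely generated $A$-module has a finite subset $E$ with $X\subseteq E+A$.

Indeed, for each of the finitely many generators $c$ of the module, take the points $c+\pi(u)$ with $u$ minimal subject to $c+\pi(u)\in X$.

An *ideal* of $A$ is a possibly empty subset $I$ with $I+A\subseteq I$. Applying $(*)$ to the union of an ascending chain of ideals shows that the chain stabilizes. So every nonempty family of ideals has a maximal member.

### 2.1. A fiber is a module over its stabilizer

Part 1 is the case $M=A$ of the next lemma. The general case has the same proof and is used in §3.

**Lemma 1.** *Let $A$ act on a set $Q$. Let $M$ be a finitely generated $A$-module, and let $\varphi:M\to Q$ satisfy $\varphi(w+a)=\varphi(w)+a$ for all $w\in M$ and $a\in A$. For each $q\in Q$, the monoid $S=\{a\in A:q+a=q\}$ is finitely generated, and $W=\varphi^{-1}(q)$ equals $E+S$ for a finite set $E$.*

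*Proof.* By $(*)$, choose a finite $E\subseteq W$ with $W\subseteq E+A$. For $e\in E$ and $a\in A$ we have $\varphi(e+a)=q+a$. So $e+a\in W$ exactly when $a\in S$, and hence $W=E+S$.

Let $T=\pi^{-1}(S)$. If $t\le t'$ both lie in $T$, then $t'-t\in T$, because
$$q+\pi(t'-t)=q+\pi(t)+\pi(t'-t)=q+\pi(t')=q.$$
By induction on the coordinate sum, $T$ is generated by the finitely many minimal elements of $T\setminus\{0\}$. Their images generate $S$. ∎

### 2.2. A module splits into free pieces

Part 2 follows from part 1 and the next lemma.

**Lemma 2.** *Every finitely generated module $E+S$ over an affine semigroup $S$ is a finite disjoint union of translates of free affine semigroups.*

*Proof.* Let $E=\{e_1,\dots,e_k\}$, and let $s_1,\dots,s_m$ generate $S$. Call $(i,u)\in\{1,\dots,k\}\times\mathbb N^m$ a *name* of the point $e_i+\sum_j u_js_j$. Lexicographic order is a well-order, so every point of $E+S$ has a least name. Call that name *standard*.

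If $(i',u')$ precedes $(i,u)$ and names the same point, the same holds for $(i',u'+v)$ and $(i,u+v)$, for every $v\in\mathbb N^m$. Thus each set
$$U_i=\{u\in\mathbb N^m:(i,u)\text{ is not standard}\}$$
is closed upward. It consists exactly of the points above its finitely many minimal elements. Choose $h\ge1$ bounding every coordinate of these minimal elements, for all $i$.

Cut $\mathbb N$ into the pieces $\{0\},\dots,\{h-1\},\,h+\mathbb N$, and cut $\mathbb N^m$ into products of these pieces. Each product is a *box* $c+\mathbb N^J$, where $\mathbb N^J$ denotes the vectors supported on $J\subseteq\{1,\dots,m\}$. An inequality $u_j\ge t$ with $t\le h$ holds on all of a box or on none of it. So each box lies in $U_i$ or misses it.

The standard names therefore form a finite disjoint union of sets $\{i\}\times(c+\mathbb N^J)$. Since every point has exactly one standard name, the corresponding sets
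$$\Big(e_i+\sum_{j=1}^m c_js_j\Big)+\sum_{j\in J}\mathbb N s_j$$
partition $E+S$. In each of them the vectors $s_j$, $j\in J$, are linearly independent. Otherwise a nontrivial integer relation, split into its positive and negative parts, would give one point two standard names. ∎

### 2.3. Associated lattices cut out the stabilizer

Return to the setting of the theorem. We recall the definition of associated lattices from [9, Definition 3.2] and [6, §§4–5]; the latter is summarized in [7, §2]. No result about them is assumed.

An ideal $P\subset A$ is *prime* if $F=A\setminus P$ is a submonoid. The localization $Q_P$ is obtained from $Q$ by inverting $\varphi(F)$. Thus $x,y\in Q$ become equal in $Q_P$ exactly when $x+f=y+f$ for some $f\in F$.

An element $x\in Q$, or any preimage of it in $A$, is a *key witness* for $P$ if some $y\in Q$ satisfies the following conditions in $Q_P$:

- $y\ne x$;
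- $y+p=x+p$ for all $p\in P$;
- $y$ is maximal in $\{x,y\}$ under divisibility, which holds in particular if $x$ divides $y$.

The *associated lattices* are the groups
$$K(P,x)=\{f-g:\ f,g\in F,\ x+f=x+g\},$$
where $x$ is a key witness for $P$. In the language of [6], $K(P,x)$ is the stabilizer in $\mathbb ZF$ of the image of $x$ in $Q_P$. It is the lattice that specifies the $P$-prime congruence at $x$.

**Lemma 3.** *For every $a\in A\setminus S$, some associated lattice contains $S$ but not $a$.*

*Proof.* For $x\in Q$, consider the ideal
$$I(x)=\{b\in A:\ x+a+b=x+b\}.$$
Call $x$ a *candidate* if $x\in q+A$ and $x+a\neq x$. The element $q$ is a candidate. Choose a candidate $x$ with $P=I(x)$ maximal, and put $F=A\setminus P$. Then $0\in F$.

Let $f,g\in F$. Then $x+f$ is a candidate and $I(x+f)\supseteq P$, so $I(x+f)=P$. Hence $g\notin I(x+f)$, which says that $f+g\in F$. So $P$ is prime.

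The element $y=x+a$ is divisible by $x$. The equation $y+b=x+b$ holds for every $b\in P$ and for no $b\in F$. So $x$ is a key witness for $P$, and $K=K(P,x)$ is an associated lattice.

Let $s\in S$. Since $x$ and $y$ lie in $q+A$, we have $x+s=x\ne y=y+s$. Thus $s\in F$, and $s=s-0\in K$.

Finally, suppose that $a\in K$, say $a=f-g$ with $f,g\in F$ and $x+f=x+g$. Then $x+a+g=x+g$, so $g\in P$, a contradiction. ∎

The inclusion $S\subseteq L\cap A$ in part 3 holds by the definition of $L$, and Lemma 3 gives the reverse inclusion. This completes the proof of the theorem. ∎

**Remark (the two forms are separate).** Let $A=\mathbb N^2$, and map every nonzero element to the absorbing element of $Q=\{0,\infty\}$. If $F\ne\{0\}$ then $Q_P$ is trivial, so the only associated lattice is $\{0\}$. The fiber $W=\mathbb N^2\setminus\{0\}$ is infinite, so Miller's statement, like ours, must allow the empty intersection. Any two translates of $\mathbb N^2$ meet, and any one translate contained in $W$ misses infinitely many points of $W$. So $W$ is not a finite disjoint union of points and translates of $\mathbb N^2$. The strata in the clause on associated lattices must therefore be modules, as in [9, Definition 2.1], rather than single translates.

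## 3. Finite misère quotients

Miller's motivating application [9, Theorem 4.6] says that a lattice game, in the sense of Guo and Miller [8], has an affine stratification if its misère quotient is finite. This follows from Lemmas 1 and 2 alone: take $\mathcal P$ below to be the set of P-positions.

**Corollary.** *Let $\Pi\subseteq\mathbb R^d$ be a nonempty rational polyhedron with recession cone $C$. Put $\Lambda=\Pi\cap\mathbb Z^d$ and $A=C\cap\mathbb Z^d$, and let $\mathcal P\subseteq\Lambda$. For $p,p'\in\Lambda$, write $p\sim p'$ if*
$$p+a\in\mathcal P\iff p'+a\in\mathcal P\qquad\text{for all }a\in A.$$
*If $\Lambda/{\sim}$ is finite, then $\mathcal P$ is a finite disjoint union of translates of free affine semigroups.*

*Proof.* Write $\Pi=\{x:Bx\ge b\}$, with $B$ an integer $r\times d$ matrix and $b\in\mathbb Z^r$. Then $C=\{x:Bx\ge0\}$. Apply Lemma 1 to the monoid morphism
$$\mathbb Z^d\times\mathbb N^r\to\mathbb Z^r,\qquad (x,y)\mapsto Bx-y.$$
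Under $(x,y)\mapsto x$, the fiber over $b$ maps onto $\Lambda$ and the stabilizer of $b$ maps onto $A$. So $A$ is an affine semigroup and $\Lambda$ is a finitely generated $A$-module.

Adding an element of $A$ preserves $\sim$, so $A$ acts on $\Lambda/{\sim}$. Lemmas 1 and 2, applied to $\Lambda\to\Lambda/{\sim}$, partition each class into finitely many translates of free affine semigroups. Taking $a=0$ in the definition of $\sim$ shows that $\mathcal P$ is a union of classes. These are disjoint and finite in number. ∎
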